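# Anderson localization due to spin disorder: the edge of the double-exchange band to all orders in 1/z

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a carrier in the double-exchange model on a hypercubic lattice with large coordination number $z$. The classical ion spins are distributed as in a Heisenberg ferromagnet. We construct an energy $E_*$, given to every order in $1/z$ by static spin correlators, whose first approximation is the mobility edge proposed by Kogan and Auslender. We prove that at any temperature there are wave packets, with energies up to $E_*$, that move ballistically over distances exceeding every power of $z$. We also prove Anderson localization beyond $(1+o(1))E_*$ at any temperature, and beyond $E_*+V\exp(-z^{1/8})$ above the Curie point, $V$ being the hopping integral. For the paramagnet in zero field, $E_*=\frac V2(z+1+T_c/T)+o(V)$. The existence of extended states is not proved.

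## I. Introduction

In doped europium chalcogenides, chromium spinels and manganites, the resistivity peaks near the Curie point and falls in a magnetic field. Kogan and Auslender [1] attributed this to a mobility edge that moves as the ion spins become disordered. Three approaches to locating this edge have been used.

1. *Convergence criteria for the self-energy.* Neglecting self-intersections of paths, and using a superposition approximation and a trial function, Ref. [1] obtained
$$
E_{\rm KA}=\frac{zV}{2}\,\frac{1+2m+\langle\mathbf n_0\cdot\mathbf n_1\rangle}{1+m}. \tag{1}
$$
Here $m$ is the reduced magnetization and $\mathbf n_0,\mathbf n_1$ are the directions of neighboring spins. The error is not controlled.

2. *Numerical finite-size scaling.* For independent isotropic spins on the simple cubic lattice, Li, Zang, Bishop and Soukoulis [2] found $3.56V$, whereas Eq. (1) gives $3V$.

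3. *Rigorous theory.* Bourgain [3] and Egli, Fröhlich and Ott [4] proved localization by classical spins, at finite exchange, for energies sufficiently close to the ends of the spectrum. These results do not locate the edge.

We obtain a controlled replacement for Eq. (1) at large $z$, and we prove localization in the whole energy range beyond it. In the zero-field paramagnet this range is asymptotically half of the band width.

## II. Hamiltonian and Formulation of the Results

Each site of $\mathbb Z^d$ carries a unit vector $\mathbf n_x$, and $z=2d$. Let $\chi_x$ be a unit spinor along $\mathbf n_x$. The narrow-band Hamiltonian of Ref. [1] has matrix elements $H_{xy}=V\chi_x^\dagger\chi_y$ between nearest neighbors $x\sim y$. Put
$$
P_x=\chi_x\chi_x^\dagger=\tfrac12(1+\mathbf n_x\cdot\boldsymbol\sigma),\qquad (Af)_x=\frac1z\sum_{y\sim x}f_y .
$$
Then $H=zVh$, where $h=PAP$ acts on spinor fields with $P\psi=\psi$. In momentum space $A$ is multiplication by $\gamma(k)=d^{-1}\sum_i\cos k_i$. Changing the sign of $\psi$ on one sublattice turns $H$ into $-H$, so we consider positive energies only.

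The spins have the Gibbs weight
$$
\exp\Big(\frac\beta z\sum_{\langle xy\rangle}\mathbf n_x\cdot\mathbf n_y+b\sum_x n_x^3\Big),\qquad \beta=\frac{3T_c}{T}, \tag{2}
$$
where $T_c$ is the molecular-field Curie temperature. Let $m_0<1$ be the largest root of $m_0=\mathcal L(\beta m_0+b)$, with $\mathcal L(a)=\coth a-1/a$.

Brackets denote the average in the homogeneous state magnetized along the third axis, constructed in Sec. III. Thus $m=\langle n_0^3\rangle$. Define the static correlators
$$
M_j=\sum_{0=x_0\sim x_1\sim\dots\sim x_j}\big\langle (P_{x_0}P_{x_1}\cdots P_{x_j})_{\uparrow\uparrow}\big\rangle . \tag{3}
$$
All paths are included, with their self-intersections. Eq. (1) is exactly $VM_1/M_0$.

We fix $\beta\ge0$, $b\ge0$ and $0<\theta<1/2$. All statements hold for $z\ge z_0(\beta,b,\theta)$, and the positive constants $C,c$ do not depend on $z$. We write $r=\lceil z^{1/8}\rceil$.

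**Theorem 1.** There is a smooth real function $E(k)$ on $\{\gamma(k)>\theta\}$, with maximum $E_*=E(0)$, that has the following properties.

(a) $E_*/(zV)\to(1+m_0)/2$ as $z\to\infty$, and for every fixed $j\geq0$
$$
\frac{E_*}{V}=\frac{M_{j+1}}{M_j}+O\big(z^{\,1-5(j+2)/12}\big). \tag{4}
$$

(b) Let $g$ be a nonrandom normalized spin-up packet with momenta in $\{\gamma>\theta\}$. For $V|t|\le z^{r/3}$,
$$
\big\langle\|e^{-itH}Pg-Pe^{-itE(k)}g\|^2\big\rangle^{1/2}\le Cz^{-5/12}. \tag{5}
$$

(c) Every interval of length $Ve^{-r}$ in $[\theta zV,E_*]$ carries such a packet whose initial width along the first axis is $O(e^{2r})$ and which travels a distance of at least $z^{r/4}$ along that axis.

We call an energy interval $I$ *localized* if two conditions hold. First, the spectrum in $I$ is almost surely pure point, with exponentially decaying eigenfunctions. Second, the mean of $\sup_t|(e^{-itH}1_I(H))_{x0}|$ is at most $\exp(-|x|^\nu)$ for large $|x|$, with some $\nu=\nu(z)>0$.

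**Theorem 2.**

(a) For every Gibbs state of (2), the energies $|E|\ge(1+\theta)E_*$ are localized.

(b) If $T>T_c$, the Gibbs state is unique and the energies $|E|\ge E_*+Ve^{-r}$ are localized.

These energy ranges are not gaps. Whatever the exterior spins, any cube is nearly aligned with a probability bounded below. Arbitrarily large nearly aligned cubes therefore occur, and the spectrum is almost surely all of $[-zV,zV]$.

The case $\beta=0$ of part (b) covers the molecular-field distribution of independent spins with any magnetization $m<1$. In the proofs we set $V=1$.

## III. The Spin Fluctuations

We use the parameters
$$
\epsilon=z^{-5/12},\quad R=\lceil z^{1/7}\rceil,\quad \delta=z^{-r},\quad \rho=2e^{-z^{1/6}/2},\quad v=(z+1)^{4R}.
$$
For any fixed $C,c$ and large $z$ they satisfy
$$
z^{Cr}e^{-cR}\le\delta\le\epsilon^r/r,\qquad v^C\rho^c\le e^{-R}.
$$
Let $B_s(x)$ be the set of sites within $s$ steps of $x$, so that $|B_{4R}|\le v$. Lattice distances $|x|$ are taken in the maximum norm, and $Q_\ell(x)=\{y:|y-x|\le\ell\}$. The center is omitted when it is the origin.

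Let $\Pi$ project on the momenta with $|\gamma(k)|>\epsilon$. The mean of $e^{s\cos k_1}$ is at most $e^{s^2/4}$. By Chernoff's bound these momenta fill at most a fraction $2e^{-d\epsilon^2}=\rho$ of the Brillouin zone. Hence
$$
\Pi_{xx}\le\rho,\qquad \|A(1-\Pi)\|\le\epsilon . \tag{6}
$$
The aim of this section is to show that local spin fluctuations have almost no weight on this small set of momenta.

### A. The homogeneous state

For $\beta>0$, on an even torus and in any field, the structure factor of each spin component is at most $[\beta(1-\gamma(k))]^{-1}$ for $k\neq0$. This is the infrared bound [5].

The pressure is differentiable in the field vector for all but countably many $b>0$. At such $b$, take a limit point of the torus states. All its ergodic components have the same magnetization [6], so the connected structure factor has no atom at $k=0$. For the remaining $b$, including $b=0$, take a limit point of these states as the field decreases to $b$.

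The resulting Gibbs state is invariant under lattice symmetries and under spin rotations about $\mathbf e_3$, and $m\geq0$. The field $\tilde{\mathbf n}=\mathbf n-m\mathbf e_3$ has spectral density $S(k)\le C/(1-\gamma(k))$. For $\beta=0$ this is immediate.

The zone average of $(1-\gamma)^{-2}$ is finite for $d=5$ and, by convexity, does not increase with $d$. The Schwarz inequality therefore gives
$$
\int_{|\gamma|>\epsilon}S(k)\,\frac{dk}{(2\pi)^d}\le C\rho^{1/2}. \tag{7}
$$

Given the spins of one sublattice, those of the other are independent. Their densities are proportional to $e^{\mathbf a_x\cdot\mathbf n_x}$, where $\mathbf a_x=\beta(A\mathbf n)_x+b\mathbf e_3$. The conditional mean $\bar{\mathbf n}_x$ has length $\mathcal L(|\mathbf a_x|)$. It is a Lipschitz function of $\mathbf a_x$ with constant $1/3$, because $\mathcal L'(a)\le\mathcal L(a)/a\le1/3$. Writing $\|\cdot\|_2$ for the root mean square, we get from (7)
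$$
\|(A\tilde{\mathbf n})_0\|_2\le2\epsilon,\qquad \|\bar{\mathbf n}_0-m\mathbf e_3\|_2\le C\epsilon . \tag{8}
$$

It follows that $m\to m_0$, by an argument of the kind used by Biskup and Chayes [7]. Let $s(u)$ be the largest entropy of one spin with mean $u\mathbf e_3$, and put $\Phi(u)=s(u)+\beta u^2/2+bu$. Product trial states show that the pressure is at least $\max\Phi$. By (8), $\langle\mathbf n_0\cdot\mathbf n_1\rangle=m^2+O(\epsilon)$. The variational principle and subadditivity of entropy then show that the pressure is at most $\Phi(m)+O(\epsilon)$. The only maximum of $\Phi$ on $[0,1]$ is $m_0$.

### B. Local functions

Call a function $f$ *local* if it depends only on the spins in $B_r$, and if both $\sup|f|$ and its Lipschitz constant with respect to $\max_x|\mathbf n_x-\mathbf n'_x|$ are at most $4^r$. Its values may be vectors or matrices of fixed size.

Let $\mathcal E_s$ average over the sublattice of parity $s$ at fixed spins of the other sublattice. Put $f^{(0)}=f$ and $f^{(s+1)}=\mathcal E_sf^{(s)}$. Then
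$$
f-\langle f\rangle=\sum_{s<R}\big(f^{(s)}-f^{(s+1)}\big)+\big(f^{(R)}-\langle f\rangle\big). \tag{9}
$$
The $s$-th term of the sum depends only on the spins in $B_{2R}$ and is annihilated by $\mathcal E_s$.

**Lemma 1.** For local $f$, $\|f^{(R)}-\langle f\rangle\|_2\le e^{-cR}$. If $\beta<3$, this bound holds for every configuration, and the Gibbs state is unique.

*Proof.* The function $f^{(R)}$ is the mean of $f$ after $R$ alternating resamplings of the two sublattices. We couple two copies of this process.

Two single-spin laws with bounded fields $\mathbf a,\mathbf a'$ and densities $p,p'$ can be coupled so that $|\mathbf n-\mathbf n'|\le C|\mathbf a-\mathbf a'|$. Indeed, solve $\nabla^2\varphi=p-p'$ on the sphere and follow the vector field $\nabla\varphi/[(1-t)p+tp']$ for $0\le t\le1$. We use this coupling independently at all resampled sites. Let $\Delta$ be the difference of the two configurations.

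First start the copies independently in equilibrium. Their joint law stays invariant under even translations. Let $D_s$ be the root mean square of $\Delta$ on the sublattice resampled at step $s$. At a site $x$ of the other sublattice, $\|(A\Delta)_x\|_2^2$ is the integral of $\gamma^2$ against the spectral measure of $\Delta$ on the resampled sublattice. The region $|\gamma|\le\epsilon$ contributes at most $\epsilon^2D_s^2$. The rest contributes at most $C\rho^{1/2}$ by (7), since each copy remains in equilibrium. Hence
$$
D_{s+1}\le C(\epsilon D_s+\rho^{1/4}),\qquad\text{so that}\qquad D_s\le C(2^{-s}+\rho^{1/4}).
$$
The conditional mean of the final difference $f(\mathbf n)-f(\mathbf n')$, given the first initial configuration, is $f^{(R)}-\langle f\rangle$. Its root mean square is therefore at most $4^r|B_r|(D_{R-1}+D_R)\le e^{-cR}$.

Now let $\beta<3$ and start from any two configurations. Let $W_s$ be the supremum of the mean of $|(A\Delta)_x|^2$ over the sites about to be resampled. The new differences $\Delta_y$ are conditionally independent. They are bounded by $C|(A\Delta)_y|$, and their conditional means are bounded by $(\beta/3)|(A\Delta)_y|$. Thus
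$$
W_{s+1}\le(\beta^2/9+C/z)\,W_s .
$$
So the oscillation of $f^{(R)}$ is at most $e^{-cR}$, while $\langle f^{(R)}\rangle=\langle f\rangle$. Letting the number of steps tend to infinity proves uniqueness. ∎

Let $\tau_y$ translate a function of the spins by $y$, and put $A_k=z^{-1}\sum_{y\sim0}e^{ik\cdot y}\tau_y$.

**Lemma 2.** For local $f$ and every $k$,
$$
\|A_k(f-\langle f\rangle)\|_2\le\epsilon\|f-\langle f\rangle\|_2+\delta .
$$

*Proof.* In the spectral representation of the translations, with momentum $k'$, the operator $A_k$ is multiplication by $\gamma(k+k')$. Each term of the sum in (9) is orthogonal to its translates by more than $4R$ steps. Its spectral density is thus at most $v(2\cdot4^r)^2$. The component of $f-\langle f\rangle$ with $|\gamma(k+k')|>\epsilon$ therefore has norm at most $2R\,4^r(v\rho)^{1/2}+e^{-cR}\le\delta$. ∎

We also need an estimate in operator norm. Put $\ell_0=\lceil e^z\rceil$.

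**Lemma 3.** Suppose each row $X_x=1_xX$ of a random operator $X$ has norm at most 1, is supported in $B_{2R}(x)$, depends only on the spins there, and is annihilated by $\mathcal E_0$ or by $\mathcal E_1$. Let $\Lambda\subset Q_{2\ell_0+r}$. For any fixed spins outside $Q_{3\ell_0}$,
$$
\|\Pi1_\Lambda X\Pi\|\le e^{-R}
$$
except with probability $e^{-z^4}$.

*Proof.* Split $\Lambda$ into at most $2v$ classes, so that within a class the balls $B_{2R}(x)$ are disjoint and the same $\mathcal E_s$ annihilates all rows. Fix the other sublattice. The operators $Z_x=\Pi X_x\Pi$ of one class are then independent and centered. By (6),
$$
\|Z_x\|\le\rho\sqrt v,\qquad Z_xZ_x^\dagger\le\rho v\,\Pi1_x\Pi,\qquad Z_x^\dagger Z_x\le\rho\,\Pi1_{B_{2R}(x)}\Pi .
$$

We apply the matrix Bernstein inequality [8]. For independent centered $d_1\times d_2$ matrices of norm at most $a$, it states that
$$
{\rm Prob}\Big(\Big\|\sum Z_x\Big\|\ge u\Big)\le(d_1+d_2)\exp\Big(-\frac{u^2/2}{w+au/3}\Big),
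$$
where $w$ bounds the norms of the means of $\sum Z_xZ_x^\dagger$ and $\sum Z_x^\dagger Z_x$. Here $w=\rho v$, and the operators act between subspaces of dimension at most $2v|\Lambda|$.

Take $u=\rho^{1/4}$ and sum over the classes. The norm is at most $2v\rho^{1/4}\le e^{-R}$, except with probability $8v^2|\Lambda|\exp[-\rho^{-1/2}/(3v)]$. Since $|\Lambda|=e^{O(z^2)}$, this is less than $e^{-z^4}$. ∎

## IV. The Band Edge Calculation

### A. The dispersion law

Define the operators
$$
U_0=P,\qquad \Sigma_j=\langle U_j\rangle,\qquad U_{j+1}=PA(U_j-\Sigma_j).
$$
They satisfy $\|U_j\|\le2^j$ and the exact identity
$$
hU_j=U_{j+1}+PA\Sigma_j . \tag{10}
$$
Apply $U_j$ to a plane wave with spin up ($+$) or down ($-$), and let $u_j(k)$ be the value at the origin. Then
$$
u_0=P_0|\pm\rangle,\qquad u_{j+1}=P_0A_k(u_j-\langle u_j\rangle).
$$
The sum of the supremum and the Lipschitz constant grows by at most a factor 3 at each step, so $u_j$ is local for $j\le r$. Lemma 2 gives $\|u_{j+1}\|_2\le\epsilon\|u_j\|_2+\delta$, and hence
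$$
\|u_j(k)\|_2\le2\epsilon^j,\qquad j\le r. \tag{11}
$$

By symmetry, $\Sigma_j$ is diagonal in momentum and spin. Its eigenvalue $\Sigma_j^\pm(k)=\langle u_0^\dagger u_j\rangle$ is the $j$-th moment of the self-adjoint operator $P_0A_k(1-\langle\cdot\rangle)P_0$ in the vector $u_0$. It is a real, even trigonometric polynomial of degree at most $j$, bounded by $2\epsilon^j$. For $\omega\ge\theta/4$ we therefore have
$$
F_\pm(k,\omega):=\sum_{j<r}\Sigma_j^\pm(k)\,\omega^{-j}=\frac{1\pm m}2+O(\epsilon),\qquad \partial_\omega F_\pm=O(\epsilon).
$$
For $\gamma(k)>\theta$, the equation
$$
\omega=\gamma(k)F_+(k,\omega) \tag{12}
$$
has exactly one root $\omega(k)\ge\theta/4$. This root is smooth in $k$ and equals $\gamma(k)(1+m)/2+O(\epsilon)$. We define
$$
E(k)=z\,\omega(k),\qquad \omega_*=\omega(0),\qquad E_*=z\omega_*.
$$

**Lemma 4.** For all $k$ and all $\omega\ge\omega_*$,
$$
\omega-\gamma(k)F_+(k,\omega)\ge\tfrac12(\omega-\omega_*). \tag{13}
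$$
In particular $E(k)\le E_*$. If $\beta<3$, Eq. (13) also holds for $F_-$.

*Proof.* The inequality is clear for $F_+$ at $k=0$. It thus suffices to show $\gamma(k)F_\pm(k,\omega)\le F_+(0,\omega)$. This is evident for $\gamma\le0$. For $\gamma>0$ and the upper sign, it follows from
$$
|F_+(k,\omega)-F_+(0,\omega)|\le o(1)\,(1-\gamma(k)),
$$
which we check term by term.

Lattice symmetry gives $\Sigma_1^+(k)=\gamma(k)\Sigma_1^+(0)$, which settles $j=1$. Next,
$$
\Sigma_2^+(k)=\frac1{4z^2}\sum_{y,y'\sim0}e^{ik\cdot(y'-y)}\big\langle[(\tilde{\mathbf n}_y\cdot\boldsymbol\sigma)P_0(\tilde{\mathbf n}_{y'}\cdot\boldsymbol\sigma)]_{\uparrow\uparrow}\big\rangle . \tag{14}
$$
For $y\ne y'$, conditional independence and (8) show that the average is $O(\epsilon^2)$. Since $\Sigma_2^+$ is even, $|\Sigma_2^+(k)-\Sigma_2^+(0)|\le C\epsilon^2(1-\gamma^2)$.

For $j\ge3$, take $k\in[-\pi,\pi]^d$. The even function $s\mapsto\Sigma_j^+(sk)$ is bounded by $2\epsilon^j$, and its frequencies are at most $j\max_i|k_i|$. Bernstein's inequality for its second derivative gives
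$$
|\Sigma_j^+(k)-\Sigma_j^+(0)|\le j^2\epsilon^j\max_ik_i^2\le Czj^2\epsilon^j(1-\gamma).
$$
This suffices because $z\epsilon^3\to0$.

Finally let $\beta<3$. If $b>0$, then $m_0>0$ and $F_-<F_+$. If $b=0$, the unique Gibbs state is isotropic and $F_-=F_+$. ∎

### B. The edge in terms of spin correlators

Here $k=0$, and $\Sigma_i$ stands for the number $\Sigma_i^+(0)$. Put $\mu_{-1}=1$ and
$$
\mu_j=M_j/z^j=\langle u_0^\dagger(P_0A_0)^ju_0\rangle .
$$
Since $P_0A_0u_i=u_{i+1}+\Sigma_iu_0$, induction gives
$$
(P_0A_0)^ju_0=\sum_{i=0}^j\mu_{j-1-i}\,u_i,\qquad \mu_j=\sum_{i=0}^j\Sigma_i\,\mu_{j-1-i}. \tag{15}
$$
Up to order $s^r$, the series $\sum_{j\ge-1}\mu_js^{j+1}$ is therefore the inverse of $1-\sum_{i<r}\Sigma_is^{i+1}$. By (12), this polynomial factorizes:
$$
1-\sum_{i<r}\Sigma_is^{i+1}=(1-\omega_*s)\sum_{l<r}a_ls^l,\qquad a_l=\sum_{l\le i<r}\Sigma_i\,\omega_*^{\,l-i-1}.
$$
Here $a_0=1$ and $a_l=O(\epsilon^l)$ for fixed $l$. Now $\mu_{j+1}-\omega_*\mu_j$ is the coefficient of $s^{j+2}$ in $(\sum a_ls^l)^{-1}$, so it is $O(\epsilon^{j+2})$. Also $\mu_j=\omega_*^{j+1}+O(\epsilon)$ is bounded below. This proves Theorem 1(a).

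We evaluate the result in three cases.

**1. Arbitrary temperature.** By (15),
$$
\frac{\mu_2}{\mu_1}-\frac{\mu_1}{\mu_0}=\frac{\Sigma_0\Sigma_2-\Sigma_1^2}{\Sigma_0(\Sigma_0^2+\Sigma_1)},\qquad \Sigma_0=\frac{1+m}2 .
$$
Eq. (8) gives $\Sigma_1=\frac14\langle(\bar{\mathbf n}_0-m\mathbf e_3)\cdot(A\tilde{\mathbf n})_0\rangle=O(\epsilon^2)$, so $z\Sigma_1^2\to0$.

To find $\Sigma_2$, write
$$
(A\tilde{\mathbf n})_0=\boldsymbol\xi_0+\mathbf w,\qquad \boldsymbol\xi=A(\mathbf n-\bar{\mathbf n}). \tag{16}
$$
Lemma 2 with $f=\bar{\mathbf n}_0$ gives $\|\mathbf w\|_2=O(\epsilon^2)=o(z^{-1/2})$. Given the even spins, $\boldsymbol\xi_0$ is the average of $z$ independent centered vectors. Let $q=\langle(n_0^3)^2\rangle$. By (8), their covariance matrices differ by $o(1)$ in the mean from
$$
{\rm diag}\big(\tfrac{1-q}2,\ \tfrac{1-q}2,\ q-m^2\big).
$$
Then (14) yields $8z\Sigma_2=(1+m)(q-m^2)+(1-m)(1-q)+o(1)$. Using (4) with $j=1$, we obtain
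$$
\boxed{\;E_*=E_{\rm KA}+V\,\frac{(1+m)(q-m^2)+(1-m)(1-q)}{2(1+m)^2}+o(V).\;} \tag{17}
$$
The new term is positive at every nonzero temperature.

**2. $T>T_c$, zero field.** Now $m=0$, and the new term equals $V/2$. Expanding $\bar{\mathbf n}_0$ in the local field gives
$$
\langle\mathbf n_0\cdot\mathbf n_1\rangle=\frac\beta3\big\langle|(A\mathbf n)_0|^2\big\rangle+O\big(\langle|(A\mathbf n)_0|^3\rangle\big)=\frac\beta{3z}+o(1/z).
$$
The last step uses (16), together with $\langle|\boldsymbol\xi_0|^3\rangle=O(z^{-3/2})$ and $|\mathbf w|\le1$. Hence
$$
E_*=\frac V2\Big(z+1+\frac{T_c}T\Big)+o(V). \tag{18}
$$

**3. $T=\infty$, zero field.** A path contributes $2^j\langle{\rm tr}\,P_{x_0}\cdots P_{x_j}\rangle$ to $2^{j+1}M_j$. For $j\le4$ these weights follow from $\langle P_a\rangle=1/2$, $P_a^2=P_a$ and $\langle{\rm tr}\,P_aP_bP_aP_b\rangle=1/3$. In the table, different letters denote different sites.

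| Type of path | Number of each type | Weight |
|---|---|---|
| $abcd$ | $z(z-1)^2$ | 1 |
| $abac$, $abcb$ | $z(z-1)$ | 2 |
| $abab$ | $z$ | 8/3 |
| $abcde$ | $z(z-1)^3-z(z-2)$ | 1 |
| $abcda$ | $z(z-2)$ | 2 |
| $abacd$, $abcdc$ | $z(z-1)^2$ | 2 |
| $abcbd$ | $z(z-1)(z-2)$ | 2 |
| $abcba$, $abaca$ | $z(z-1)$ | 4 |
| $ababc$, $abcbc$ | $z(z-1)$ | 8/3 |
| $ababa$ | $z$ | 16/3 |

The shorter paths give $2M_0=1$, $4M_1=z$ and $8M_2=z(z+1)$. The table gives
$$
16M_3=z\big(z^2+2z-\tfrac13\big),\qquad 32M_4=z\big(z^3+3z^2+\tfrac{10}3z-3\big).
$$
Eq. (4) with $j=3$ then reads
$$
E_*=\frac V2\Big(z+1+\frac5{3z}\Big)+O(Vz^{-13/12}). \tag{19}
$$

### C. Propagation below the edge

For a spin-up packet put $\mathcal Ug=\sum_{j<r}U_j\,\omega(k)^{-j}g$. Eqs. (10) and (12) give
$$
h\,\mathcal Ug=\mathcal U\omega(k)g+U_r\,\omega(k)^{1-r}g . \tag{20}
$$
By translation invariance and Parseval's identity,
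$$
\langle\|U_jg\|^2\rangle=\int\|u_j(k)\|_2^2\,|\hat g(k)|^2\frac{dk}{(2\pi)^d}.
$$
So, by (11), $(\mathcal U-P)g$ has root mean square norm at most $C\epsilon$. That of the last term in (20) is at most $(C\epsilon)^r$. Duhamel's formula bounds the left side of (5) by $C\epsilon+z|t|(C\epsilon)^r$, which proves Theorem 1(b).

For part (c), let $J$ be the given interval. Along the diagonal $k=s(1,\dots,1)$, the energy $E(k)$ passes from $E_*$ to a value below $\theta z$ before $s$ reaches $\pi/2$. By the mean value theorem and cubic symmetry, there is a point $k_0$ with $E(k_0)$ in the middle third of $J$ and
$$
|v_g|\ge\frac{e^{-r}}{3z},\qquad v_g=\partial_1E(k_0).
$$
Since $m_0<1$, we also have $\gamma(k_0)\geq\theta+c$.

Let $\hat g$ be a product of smooth bumps of width $e^{-2r}$ centered at $k_0$. By Bernstein's inequality and (12), the first and second partial derivatives of $E$ are $O(z)$. On the support of $\hat g$ we thus have $E(k)=E(k_0)+o(e^{-r})$ and $\partial_1E=v_g(1+o(1))$. Consequently
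$$
\|(x_1-v_gt)e^{-itE(k)}g\|\le Ce^{2r}+o(|v_gt|).
$$
At $t=z^{r/3}$ we have $|v_gt|\ge2z^{r/4}$. Since $\langle\|Pg\|^2\rangle\ge1/2$, Eq. (5) and Chebyshev's inequality place all but a fraction $o(1)$ of the mean weight of $e^{-itH}Pg$ at $|x_1|\ge z^{r/4}$.

Integrating (5) against the Fourier transform of a smooth cutoff to $J$ shows that all but a fraction $o(1)$ of the mean spectral weight lies in $J$. This completes the proof of Theorem 1.

## V. Localization Beyond the Edge

Let $h_\Lambda$ be the restriction of $h$ to a set $\Lambda$. Put $\eta=e^{-r}/(2z)$. In case (a) of Theorem 2 set $\lambda=(1+\theta/2)\omega_*$, and in case (b) set $\lambda=\omega_*+\eta$. It suffices to prove that $I=[\lambda+\eta,1]$ is localized for $h$.

### A. The spectrum in a finite cube

We claim that, for any spins outside $Q_{3\ell_0}$,
$$
{\rm Prob}\big(\|h_{Q_{\ell_0}}\|>\lambda\big)\le e^{-z^3}. \tag{21}
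$$
The spectrum is symmetric, so only the largest eigenvalue needs to be bounded.

**1. Arbitrary temperature.** Put $m'=m_0+\theta/4$. By concavity there is $\kappa\in[0,1)$ such that
$$
\mathcal L(\beta u+b)\le m'+\kappa(u-m')\qquad(u\ge0).
$$
Since $A\mathbf n=A\bar{\mathbf n}+\boldsymbol\xi$, we have at every site
$$
|\bar{\mathbf n}|-m'\le\kappa A(|\bar{\mathbf n}|-m')+\kappa|\boldsymbol\xi| .
$$
The average of $|\boldsymbol\xi_x|$ over the sublattice not containing $x$ is at most $z^{-1/2}$. Let $\zeta_x$ be $|\boldsymbol\xi_x|$ minus this average. Iterating the last inequality $R$ times gives the operator inequality
$$
2P\le1+m'+\kappa^R+\frac{z^{-1/2}}{1-\kappa}+(\mathbf n-\bar{\mathbf n})\cdot\boldsymbol\sigma+\sum_{s<R}\kappa^{s+1}(A^s\zeta).
$$
The last $R+1$ terms are multiplication operators. Each satisfies the hypotheses of Lemma 3 after division by 2, because $(A^s\zeta)_x$ involves sites of one parity only.

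Write $Q=Q_{\ell_0}$ and use $A\le\epsilon+\Pi$. With the required probability,
$$
h_Q\le\epsilon+\|1_QP\Pi P1_Q\|=\epsilon+\|\Pi1_QP\Pi\|\le\frac{1+m'}2+o(1)\le\lambda .
$$

**2. $T>T_c$.** Let $\Lambda_j=Q_{2\ell_0+r-j}$. The matrix elements of $U_j$ are translates of Fourier coefficients of $u_j(k)$, hence translates of local functions. Decompose them as in (9). Apply Lemma 3 to the $R$ terms of the sum, and the uniform bound of Lemma 1 to the remainder. Except with probability $e^{-z^3}$, we get for all $j<r$
$$
\|\Pi1_{\Lambda_j}(U_j-\Sigma_j)\Pi\|\le2^{r+1}Re^{-R}+C|B_r|e^{-cR}\le\delta .
$$
Put $Y_j=\|1_{\Lambda_j}U_j\Pi\|$. Splitting $A=A(1-\Pi)+A\Pi$ in the definition of $U_{j+1}$ gives $Y_{j+1}\le\epsilon(Y_j+2\epsilon^j)+\delta$. Hence
$$
Y_r\le(3r+1)\epsilon^r. \tag{22}
$$

Suppose that (22) holds but $\|h_{Q_{\ell_0}}\|>\omega_*+\eta$. The largest eigenvalue of $h_{Q_\ell}$ is nondecreasing in $\ell$ and lies in $[0,1]$. For some $\ell_0\le\ell<2\ell_0$ it therefore increases by at most $1/\ell_0$ from $\ell$ to $\ell+1$.

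Let $\psi$ be a normalized top eigenvector in $Q_\ell$, and let $\omega$ be the top eigenvalue in $Q_{\ell+1}$. Since $0\le\omega-h_{Q_{\ell+1}}\le2$,
$$
\|(\omega-h)\psi\|^2\le2/\ell_0 .
$$
Moreover $\|\Pi\psi\|^2\ge(\psi,A\psi)-\epsilon\ge1/4$.

Summing (10) gives
$$
(\omega-h)\sum_{j<r}\omega^{-j}U_j=P\mathcal D-\omega^{1-r}U_r,
$$
where $\mathcal D$ is multiplication by $\omega-\gamma(k)F_\pm(k,\omega)$. It commutes with $\Pi$, and $\mathcal D\ge\eta/2$ by Lemma 4. Multiply this identity by $\psi^\dagger$ on the left and by $\Pi$ on the right. Since $\psi=P\psi$ is supported in $\Lambda_r$ and $\omega\geq1/3$,
$$
\frac\eta4\le\|\mathcal D\Pi\psi\|\le6^r(2/\ell_0)^{1/2}+3^rY_r\le(C\epsilon)^r .
$$
This is false for large $z$, which proves (21).

### B. Passage to all length scales

The spins do not enter $h$ monotonically, so the usual Wegner argument is unavailable. We follow Bourgain's idea [3,4]: change a few spins to reach a nonresonant configuration, then compare determinants. To find that configuration we adapt the resampling algorithm of Moser and Tardos [9].

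From now on $h$ is the scalar matrix $\chi_x^\dagger\chi_y/z$, $x\sim y$. Fix $\omega\in I$ and let $G_\Lambda=(\omega-h_\Lambda)^{-1}$. Define
$$
\ell_{j+1}=\ell_j^{\,z},\qquad \alpha_0=\tfrac34\eta,\quad \alpha_{j+1}=\alpha_j-1/\ell_j,\qquad p_0=e^{-z^3},\quad p_{j+1}=e^{-\ell_j^2}.
$$
All $\alpha_j$ exceed $\eta/2$. A site $x$ is *good at scale* $\ell=\ell_j$ if every rectangular box $\Lambda$ with $x\in\Lambda\subset Q_\ell(x)$ satisfies
$$
\|G_\Lambda\|\le e^{\ell},\qquad \sum_{y\in\Lambda,\ |y-x|=\ell}|G_\Lambda(x,y)|\le e^{-\alpha_j(\ell+1)} .
$$

**Lemma 5.** For any spins outside $Q_{3\ell_j}(x)$, the site $x$ is bad at scale $\ell_j$ with probability at most $p_j$.

*Proof.* If $\|h_\Lambda\|\le\lambda$, then $\|G_\Lambda\|\le\eta^{-1}$, and the Neumann series gives $|G_\Lambda(x,y)|\le\eta^{-1}e^{-\eta|x-y|}$. So (21) proves the case $j=0$.

For the induction step take $x=0$ and write $\ell=\ell_j$, $L=\ell_{j+1}$, $\alpha=\alpha_j$ and $K=\ell^2$. Let $\mathbb P$ be the Gibbs distribution in $Q_{3L}$ with the given exterior spins. Our parameters satisfy $|Q_L|p_j\le e^{-2}$. In the four steps below, "good" and "bad" refer to scale $\ell$.

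*Step 1: resampling.* As long as $Q_L$ contains a bad site, choose the first one, $y$, and resample $Q_{3\ell}(y)$ from its conditional Gibbs distribution.

Suppose a measure is bounded by $a\mathbb P$. After restriction to the event that $y$ is bad, followed by this resampling, it is bounded by $ap_j\mathbb P$. The procedure therefore lasts $K$ steps with probability at most $(|Q_L|p_j)^K\le e^{-2K}$.

Thus, except with probability $e^{-2K}$, the configuration $\mathbf n$ can be changed on a union $S$ of fewer than $K$ cubes $Q_{3\ell}(y)$ into a configuration $\mathbf n'$ in which every site of $Q_L$ is good. Here $|S|\le N:=\ell^{d+3}$. The bad sites of $\mathbf n$ in $Q_L$ lie within $4\ell$ of the centers of these cubes.

*Step 2: the modified configuration.* Let $y$ be a good site in a box $\Lambda$. The resolvent identity for $\Lambda\cap Q_\ell(y)\subset\Lambda$ gives
$$
|G_\Lambda(y,w)|\le e^\ell\,1_{|w-y|\le\ell}+e^{-\alpha(\ell+1)}\max_{y'\in\Lambda,\ |y'-y|=\ell+1}|G_\Lambda(y',w)| . \tag{23}
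$$
An eigenvector of $h_\Lambda$ at energy $\omega$ obeys the same inequality without the first term. If all sites are good, taking the maximum over $y$ shows that $\omega$ is not an eigenvalue and that $|G_\Lambda(y,w)|\le2e^\ell$. So for $\mathbf n'$ we have $\|G'_\Lambda\|\le e^{2\ell}$ in every box $\Lambda\subset Q_L$.

*Step 3: resonances.* Fix $S$ and a box $\Lambda\subset Q_L$. Fix also spins outside $S$ for which such an $\mathbf n'$ exists. Put $D(\mathbf n)=\det(\omega-h_\Lambda)$.

The matrices $\omega-h_\Lambda$ for $\mathbf n$ and $\mathbf n'$ have norm at most 2, and their difference has rank at most $2N$. Their singular values, in decreasing order, therefore satisfy $s_{i+2N}\le s'_i$. Multiplying these inequalities gives
$$
\|G_\Lambda\|\le4^N e^{2\ell(2N+1)}\,|D(\mathbf n')/D(\mathbf n)| .
$$

The determinant is real. It is affine in each $\mathbf n_y$, because $\chi_y$ enters one row and one column, and so appears only through $P_y$. The projection of a uniform unit vector on an axis is uniform on $[-1,1]$. Hence, for any unit vector $\mathbf n'$,
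$$
\int|a+\mathbf w\cdot\mathbf n|^{-1/2}\,\frac{d\mathbf n}{4\pi}\le C(|a|+|\mathbf w|)^{-1/2}\le C|a+\mathbf w\cdot\mathbf n'|^{-1/2}.
$$
Apply this successively to the spins in $S$, whose conditional Gibbs density is at most $C^N$. The conditional mean of $\|G_\Lambda\|^{1/2}$ is then at most $C^Ne^{\ell(2N+1)}\le\exp(3\ell^{d+4})$.

There are at most $|Q_L|^{K+2}\le e^{\ell^3}$ choices of $S$ and $\Lambda$. By Markov's inequality, outside a further event of probability $e^{-2K}$,
$$
\|G_\Lambda\|\le\Theta:=\exp(\ell^{d+5})\quad\text{for all boxes }\Lambda\subset Q_L . \tag{24}
$$

*Step 4: decay.* Take a box $\Lambda\subset Q_L$ containing $0$. Put $\Lambda^s=\Lambda\cap Q_s$ and $\Gamma(s)=\sum_{|y|=s}|G_{\Lambda^s}(0,y)|$. For $s<s'$, the resolvent identity gives
$$
\Gamma(s')\le\Gamma(s)\,|Q_L|\max_{|y|=s+1,\ |w|=s'}|G_{\Lambda^{s'}}(w,y)| .
$$
The maximum is at most $\Theta$ by (24). If all sites with $s<|y|\le s'$ are good, iterating (23) from $w$ improves this to $\Theta e^{-\alpha(s'-s-\ell-1)}$.

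The radii of the bad sites are covered by $K$ intervals of $8\ell+1$ integers each. Split $(0,L]$ accordingly into at most $2K+1$ intervals. Since $\Gamma(0)\le\Theta$,
$$
\Gamma(L)\le(|Q_L|\Theta)^{2K+2}e^{-\alpha(L-12K\ell)}\le e^{-\alpha(L+1)+\ell^{d+8}}\le e^{-\alpha_{j+1}(L+1)} .
$$
Also $\Theta\le e^L$. So the origin is good at scale $L$, except with probability $2e^{-2K}\le p_{j+1}$. ∎

### C. The eigenfunctions

It remains to treat all energies simultaneously, in an arbitrary Gibbs state. Put $\alpha=\eta/2$, $\ell=\ell_{j-1}$ and $L=\ell_j$, with $j\ge2$. Let $\mathcal B_j$ consist of those $\omega\in I$ that are eigenvalues of $h_{Q_L}$ or satisfy
$$
\sum_{|y|=L}|G_{Q_L}(0,y)|^2>e^{-2\alpha L}.
$$
The left side is a rational function of $\omega$ of degree at most $2|Q_L|$, so $\mathcal B_j$ has at most $4|Q_L|$ components. By Lemma 5 and Fubini's theorem, its total length is at most $p_j^{1/2}=e^{-\ell^2/2}$, except with probability $p_j^{1/2}$.

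Condition on the spins in $Q_L$. Apply Lemma 5 at scale $\ell$ to the left endpoint of each component and to each site of the shell $2\ell_j\le|x|\le8\ell_{j+1}$. All these sites are good at all these energies, except with probability $4|Q_L||Q_{8\ell_{j+1}}|p_{j-1}$. Within a component, $G_{Q_\ell(x)}$ then varies by at most $2e^{2\ell-\ell^2/2}$ in norm.

The two exceptional probabilities add up to less than $e^{-\ell_{j-2}}$. Outside these events, every solution of $h\psi=\omega\psi$ with $\omega\in I$ satisfies one of two inequalities. If $\omega\notin\mathcal B_j$, then
$$
|\psi(0)|\le e^{-\alpha L}\|1_{Q_{L+1}}\psi\| . \tag{25}
$$
If $\omega\in\mathcal B_j$, then throughout the shell
$$
|\psi(x)|\le2e^{-\alpha(\ell+1)}\max_{|y-x|=\ell+1}|\psi(y)| . \tag{26}
$$
By the Borel–Cantelli lemma, this alternative almost surely holds for all large $j$, whichever site is taken as the origin.

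Spectrally almost every energy has a nonzero polynomially bounded solution [10]. Choose the origin so that $\psi(0)\ne0$. Then (25) fails for large $j$, so (26) holds. For $4\ell_j\le|x|\le4\ell_{j+1}$, we can iterate (26) $\lfloor|x|/(2\ell+2)\rfloor$ times without leaving the shell. This gives $|\psi(x)|\le e^{-\alpha|x|/3}$ for large $|x|$. The spectrum in $I$ is therefore pure point, with exponentially decaying eigenfunctions.

Finally, $\sup_t|(e^{-ith}1_I(h))_{x0}|$ is bounded by $\sum_\psi|\psi(0)\psi(x)|$, the sum being over an orthonormal eigenbasis in $I$. This sum never exceeds 1. For $x$ in the shell and outside the exceptional events, Eqs. (25), (26) and the Schwarz inequality bound it by $3|Q_{L+1}|^{1/2}e^{-\alpha\ell}$. Since $|x|\le8\ell_{j-2}^{\,z^3}$ in the shell, its mean is at most $\exp(-|x|^\nu)$ for large $|x|$. Theorem 2 is proved.

## VI. Comparison with Numerical Results

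Our threshold $z_0$ is very large, and the theorems say nothing about the simple cubic lattice. The formulas can nevertheless be evaluated there. For $z=6$ and $T=\infty$, the successive ratios in Eq. (4) are
$$
\frac{M_1}{M_0}=3,\qquad \frac{M_2}{M_1}=3.5,\qquad \frac{M_3}{M_2}\approx3.40,\qquad \frac{M_4}{M_3}\approx3.58 .
$$
The truncated series (19) gives $3.64$. Ref. [2] places the mobility edge between $3.55V$ and $3.6V$. The first correction, $V/2$, thus accounts for most of the difference between that value and Eq. (1). The scatter of the higher approximations indicates that closer agreement should not be given weight.

In Ref. [1] the chemical potential is pinned at the bottom of the band, and the activation energy is its distance from the mobility edge. With the same convention, Theorem 2(b) and Eq. (18) bound this distance from below by $\frac V2(z-1-T_c/T)-o(V)$ in the zero-field paramagnet.

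## VII. Discussion

The formula of Kogan and Auslender [1] is the mean energy of the trial state $P_x|\!\uparrow\rangle$. To leading order in $z$, the states beyond it are indeed localized, at every temperature. At the next order it misses the term in Eq. (17), which comes from paths that return after two steps. Between $E_{\rm KA}$ and $E_*$, where that formula predicts localization, carriers travel farther than any power of $z$.

Several ingredients have earlier sources. Path moments for a carrier in a spin background go back to Brinkman and Rice [11]. Large-$z$ effective-medium theory of double exchange [12] describes the averaged Green function, but does not decide whether states are localized. Localization up to a renormalized band edge was proved for the weakly disordered three-dimensional Anderson model by Elgart [13]. Approximate Bloch waves on the probability space were used to prove long-time ballistic motion in Ref. [14]. Section V uses the multiscale method [15], with the ideas of Refs. [3,9] as indicated there. To our knowledge, the localization of the double-exchange model up to this edge, and the determination of the edge to all orders, are new. No auxiliary random potential is used.

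Two questions remain open. Below $T_c$, Theorem 1 holds to all orders, but we have proved localization only beyond $(1+\theta)E_*$. Also, Theorem 1 concerns finite times. It shows that carriers below $E_*$ cannot be confined to distances shorter than $z^{r/4}$, but not that the states are extended. Absolutely continuous spectrum has recently been reported for the weakly disordered Anderson model in $d\ge3$ [16]. That result concerns independent scalar potentials and does not cover the present Hamiltonian.
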